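# A martingale proof of the local law for general Wigner-type matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the local law of Ajanki, Erdős and Krüger for self-adjoint random matrices with independent centered entries and a general variance profile. We work under their assumptions and cover the whole spectrum, including cusps and small gaps. The matrix is realized as the endpoint of a martingale whose conditional variances are deterministic, and its resolvent is controlled along this martingale by a weighted Ward identity. The argument yields the averaged and anisotropic laws together. It needs no fluctuation averaging, no comparison with a Gaussian ensemble, and no stability or shape analysis of the self-consistent equation. We then deduce bulk universality from the known theory of Dyson Brownian motion.

**Keywords:** Local law, Martingale embedding, Ward identity, Local spectral statistics

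**AMS Subject Classification:** 60B20, 15B52

## 1 Introduction

Wigner [21] identified the semicircle as the limiting eigenvalue density of a self-adjoint matrix $H$ with independent, identically distributed entries. A *local law* refines this statement by describing the resolvent $G(z)=(H-z)^{-1}$ when $\operatorname{Im}z$ is barely larger than the eigenvalue spacing. It is the first of the three steps that lead to universality of the gap statistics, and the one that depends most on the model.

The semicircle persists as long as the matrix $S$ of variances $s_{ij}=\mathbb E|h_{ij}|^2$ is stochastic; see [7]. For general $S$, the entries $G_{ii}$ are instead described by the *quadratic vector equation* (QVE)

$$-\frac1{m_i}=z+\sum_j s_{ij}m_j .\tag{1.1}$$

Ajanki, Erdős and Krüger [2] proved the corresponding local law and deduced bulk universality. They show that $(G_{ii})$ solves (1.1) up to an error, reduce this error by fluctuation averaging, and run a bootstrap on a cubic equation. The cubic equation and the size of its coefficients come from the classification of singularities in the memoir [3].

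For variances bounded from below, Erdős, Krüger and Schröder [8] reached the optimal rate at cusps by a diagrammatic cumulant expansion. The simplest earlier approach known to us that covers the whole spectrum is the zigzag proof of Erdős, Henheik and Riabov [6]. It starts from a global law and then alternates two steps: a flow that adds a Gaussian component, and a Green function comparison, with its own bootstrap, that removes it. It allows correlated entries, but its fullness assumption excludes the vanishing variances permitted in [2].

Our proof uses one flow, which starts at the zero matrix and ends at $H$. It rests on two observations.

1. Every bounded centered random variable is the endpoint of a martingale whose steps have equal, *deterministic* conditional variances. Interpolating the entries in this way gives the resolvent the same leading drift as in the Gaussian case. All other terms can be bounded in absolute value.
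2. This drift is linear in $G_{ii}-m_i$. In a maximum norm with weights $\operatorname{Im}(-1/m_i)$, the Ward identity bounds it with asymptotically the constant one. A Gronwall argument then gives the optimal rate, whatever the shape of the density.

The closest earlier work is that of von Soosten and Warzel [19], who also follow the resolvent along a martingale from $0$ to $H$. Their conditional variances are random, and they obtain the weak bulk law for Wigner matrices whose entries have a regular density. Henheik and Knowles [14] replace Brownian motion by a Bernoulli flow to study Erdős–Rényi graphs. The method of characteristics goes back to Pastur [18]; see [15] for its use on local scales and [9] for vector-valued characteristics. Outliers were excluded along a flow in [1, 6]. Our scalar martingale is a time change of the one in Bass's Skorokhod embedding [4].

Sections 2–4 prove the local law. Section 5 deduces universality. That deduction quotes a theorem on Dyson Brownian motion [17], just as [2] quotes [10], and we do not simplify that theorem. No result of [2] is used.

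### 1.1 Set-up and main results

Let $H=H^*$ be a real or complex $N\times N$ matrix whose entries $h_{ij}$, $i\le j$, are independent and centered. We use the assumptions of [2], with model parameters $p,P,L,(\mu_k)$ independent of $N$:

- **(A)** $s_{ij}\le 1/N$ for all $i,j$.
- **(B)** $(S^L)_{ij}\ge p/N$ for all $i,j$.
- **(C)** $|m_i(z)|\le P$ for all $i$ and all $z$ in the upper half plane $\mathbb H$.
- **(D)** $\mathbb E|h_{ij}|^k\le\mu_k s_{ij}^{k/2}$ for all $i,j,k$.

The only fact we quote about the QVE is the one that defines $m$ [3, Theorem 2.1]. Under (A), equation (1.1) has a unique solution $m(z)\in\mathbb H^N$ for each $z\in\mathbb H$, and each $m_i$ is the Stieltjes transform of a probability measure on $[-2,2]$. The average $\rho$ of these measures is the **density of states**.

We write $\langle\cdot\rangle$ for the average of a vector or the normalized trace of a matrix, and $A_{xy}=x^*Ay$. The operator and Hilbert–Schmidt norms are $\|A\|$ and $\|A\|_2=(\operatorname{Tr}A^*A)^{1/2}$. For $z=\tau+\mathrm i\eta\in\mathbb H$ set

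$$M=\operatorname{diag}(m),\qquad v=\operatorname{Im}m,\qquad \rho(z)=\frac{\langle v\rangle}{\pi},\qquad d(z)=\operatorname{dist}(z,\operatorname{supp}\rho).$$

**Definition 1.1 (Stochastic domination).** An event holds *with overwhelming probability* (w.o.p.) if, for each $D>0$, it fails with probability at most $N^{-D}$ once $N\ge N_0(D)$. We write $X\prec Y$ if $X\le N^\varepsilon Y$ w.o.p. for each $\varepsilon>0$. The thresholds depend only on the model parameters and on fixed exponents. In particular, they are uniform in $z$ and in the test vectors and matrices.

**Theorem 1.2 (Local law).** *Assume (A)–(D). Uniformly in $z\in\mathbb H$, deterministic unit vectors $x,y$ and deterministic matrices $W$ with $\|W\|\le1$,*

$$|(G-M)_{xy}|\prec\sqrt{\frac{\rho(z)}{N\eta}}+\frac1{N\eta},\qquad |\langle W(G-M)\rangle|\prec\frac1{N\eta}.\tag{1.2}$$

*For each $\varepsilon>0$, w.o.p. all eigenvalues of $H$ lie within $N^{-2/3+\varepsilon}$ of $\operatorname{supp}\rho$. Moreover,*

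$$|\langle W(G-M)\rangle|\prec\frac1{N d(z)}\qquad\text{if } d(z)\ge N^{-2/3+\varepsilon}.\tag{1.3}$$

This contains the local law and the anisotropic law of [2], Theorems 1.7 and 1.13 there. Their statements involve a local gap size $\Delta(\tau)$, which equals $0$, $1$, or the length of a gap in $\operatorname{supp}\rho$. We only need that $0\le\Delta\le4$.

**Corollary 1.3 (The form stated in [2]).** *Assume (A)–(D), fix $\gamma\in(0,1)$ and let $\eta\ge N^{\gamma-1}$. Put $\xi=\Delta(\tau)^{1/3}+\rho(z)$ and $\kappa=1/\xi$. Then*

$$|(G-M)_{xy}|\prec\sqrt{\frac{\rho(z)}{N\eta}}+\frac1{N\eta}+\mathcal E,\qquad |\langle W(G-M)\rangle|\prec\mathcal E:=\min\Big\{\frac1{\sqrt{N\eta}},\frac\kappa{N\eta}\Big\}.$$

*If $\xi\, d(z)\ge N^\gamma/(N\eta)^2$, the same holds with*

$$\kappa=\frac{\eta}{\xi\, d(z)}+\frac1{N\eta\sqrt{\xi\, d(z)}}.$$

*Proof.* Since $\xi\le C$ and $N\eta\ge1$, the first claim follows from (1.2). As $\eta\le d(z)$, the extra condition gives $d(z)^3\ge cN^{\gamma-2}$, so (1.3) applies. For the second choice of $\kappa$ we have $1/(Nd(z))\le C\mathcal E$. ∎

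Call $H$ **$q$-full** if every entry has covariance at least $q/N$. Here an off-diagonal entry of a complex Hermitian matrix is viewed as a vector in $\mathbb R^2$, and every other entry as a real number. Let $U$ be the GOE or GUE matrix in the symmetry class of $H$, with off-diagonal variance $1/N$. Its limiting density at the origin is $1/\pi$. For $F\in C_c^\infty(\mathbb R^k)$ and a matrix $X$ with eigenvalues $\lambda_1\le\dots\le\lambda_N$, put

$$F_i(X,\varrho)=F\big((N\varrho\,(\lambda_i-\lambda_{i+j}))_{j=1}^k\big).$$

**Theorem 1.4 (Universality; Theorem 1.16 of [2]).** *Assume (A), (D) and that $H$ is $q$-full. Let $\rho(\tau):=\lim_{\eta\downarrow0}\rho(\tau+\mathrm i\eta)\ge\varepsilon>0$ and $i=\lceil N\rho((-\infty,\tau])\rceil$. Then*

$$\big|\mathbb E F_i(H,\rho(\lambda_i))-\mathbb E F_{\lceil N/2\rceil}(U,1/\pi)\big|\le CN^{-c},$$

*where $c,C>0$ depend only on $\varepsilon,q,F$ and the moment bounds.*

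**Convention 1.5 (Constants and standard tools).** We write $X\lesssim Y$ for $X\le CY$, with $C$ depending only on fixed parameters, and $X\sim Y$ for $X\lesssim Y\lesssim X$. Products and inequalities of vectors are componentwise, and $N$ is large. When we need an estimate simultaneously on a bounded set of spectral parameters, the function concerned is $N^C$-Lipschitz there, and we take a union bound over a net.

We use two classical facts.

- *Freedman's inequality* [13]. If a real martingale $X$ starts at $0$, has increments bounded by $K$, and has predictable quadratic variation at most $K^2$, then $\mathbb P(|X_n|\ge xK)\le2e^{-x/4}$ for $x\ge1$.
- *Monotonicity.* For analytic $f:\mathbb H\to\mathbb H$, the Nevanlinna representation shows that, as functions of $\eta$,

$$\eta\operatorname{Im}f(\tau+\mathrm i\eta)\ \text{ is nondecreasing},\qquad \eta^{-1}\operatorname{Im}f(\tau+\mathrm i\eta)\ \text{ is nonincreasing}.\tag{1.4}$$

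## 2 Bound on the random perturbation along a martingale

From now on (A) and (D) are standing assumptions. We fix $\delta\in(0,1/100)$ and put $b=N^{\delta-1/2}$.

### 2.1 The solution of the QVE

The imaginary part of (1.1) reads

$$u:=\frac{v}{|m|^2}=\eta+Sv.\tag{2.1}$$

Let $\mathbb D=\{\tau+\mathrm i\eta:|\tau|\le10,\ 0<\eta\le10\}$. Call $z\in\mathbb D$ **regular** if, for a fixed constant $K$,

$$\max_i|m_i|\le K,\qquad \max_i v_i\le K\min_i v_i$$

at $z$ and at every point of $\mathbb D$ vertically above it. Constants and thresholds may depend on $K$. At a regular point, (1.1) and (2.1) give

$$|m_i|\sim1,\qquad u_i\sim v_i\sim\rho(z)\lesssim1.\tag{2.2}$$

By the Stieltjes representation, points of $\mathbb D$ at distance $\gtrsim1$ from $[-2,2]$ are regular.

**Lemma 2.1 (Regularity).** *Under (B) and (C), every $z\in\mathbb D$ is regular.*

*Proof.* We have $|m_i|\sim1$ by (C) and (1.1), so $v\sim\eta+Sv$. Iterating $v\gtrsim Sv$ gives $v\gtrsim S^Lv\ge p\langle v\rangle$. Also $\eta\lesssim\langle v\rangle$ and $Sv\le\langle v\rangle$, whence $v\lesssim\langle v\rangle$. ∎

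### 2.2 The martingale

Let $n=\lceil N^{\log N}\rceil$ and $T=nN(N+1)/2$. Times range over $\{0,1/T,\dots,1\}$, and $\mathbb E_t$ denotes conditional expectation given the past up to time $t$.

**Lemma 2.2 (Martingale embedding).** *On a suitable filtered probability space there is a self-adjoint martingale $(H_t)$ with $H_0=0$ and $\|H_1-H\|\le N^{-10}$ w.o.p. Each increment $J=H_{t+1/T}-H_t$ vanishes outside one random pair of positions $(i,j),(j,i)$, and for all $i,j$*

$$|J_{ij}|\le b,\qquad \mathbb E_t|J_{ij}|^2=s_{ij}/T.\tag{2.3}$$

*Proof.* *Truncation.* Replace $h_{ij}$ by $0$ if $|h_{ij}|>b/4$, then recenter it and rescale it to variance $s_{ij}$. By (D), the shift is $O(N^{-D}\sqrt{s_{ij}})$ and the scaling factor is $1+O(N^{-D})$, for every $D$. The resulting matrix $H'$ has entries bounded by $b/2$, and $\|H'-H\|\le N^{-11}$ w.o.p.

*One entry.* Let $h$ be an entry of $H'$, with variance $\sigma^2$. Realize $h$ as a measurable function of a Brownian motion on $[0,1]$ with filtration $(\mathcal B_r)$. Brownian martingales are continuous. Hence the conditional variance

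$$V_r=\mathbb E[|h|^2\mid\mathcal B_r]-|\mathbb E[h\mid\mathcal B_r]|^2$$

moves continuously from $V_0=\sigma^2$ to $V_1=0$. For $0\le k\le n$, let $r_k$ be the first time at which it equals $(1-k/n)\sigma^2$, and put $X_k=\mathbb E[h\mid\mathcal B_{r_k}]$. This martingale is bounded by $b/2$ and starts at $0$. It ends at $h$ because $V_{r_n}=0$. By the law of total variance,

$$\mathbb E\big[|X_{k+1}-X_k|^2\mid\mathcal B_{r_k}\big]=V_{r_k}-\mathbb E[V_{r_{k+1}}\mid\mathcal B_{r_k}]=\sigma^2/n.$$

Continue $X$ beyond step $n$ by independent symmetric steps $\pm\sigma/\sqrt n$.

*The matrix.* Take these martingales independent for $i\le j$. At each of the $T$ time steps, choose one of the $N(N+1)/2$ pairs uniformly and independently, and advance its martingale by one step. This gives (2.3).

The number $\nu$ of steps made by a given entry is independent of its martingale. It has mean $n$ and variance at most $n$. Therefore

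$$\mathbb E|X_\nu-X_n|^2=\frac{\sigma^2}{n}\,\mathbb E|\nu-n|\le\frac{\sigma^2}{\sqrt n}.$$

So $\mathbb E\|H_1-H'\|_2^2\le N/\sqrt n$, and Markov's inequality finishes the proof. ∎

### 2.3 The resolvent along the martingale

For $z\in\mathbb H$ define

$$G_t=\big(H_t-z-(1-t)\Sigma\big)^{-1},\qquad\Sigma=\operatorname{diag}(Sm(z)).$$

Then $G_0=M$ by (1.1), and $G_1$ is the resolvent of $H_1$. Until the end of Proposition 3.2 we fix a regular $z$, write $\rho=\rho(z)$, and assume

$$N\eta\rho\ge N^{8\delta}.\tag{2.4}$$

Set

$$a=1-\min\Big\{\frac12,\frac{\eta}{\max_i u_i}\Big\},\qquad\ell_t=1-at.$$

Then $a\ge1/2$, $Sv\le au$ and $\ell_1\sim\eta/\rho$. By (2.4), we have $\eta,\ell_t\ge1/N$ and $N\rho^2\ell_t\gtrsim N^{8\delta}$. Comparison with an integral gives

$$\frac aT\sum_{s<t}\ell_s^{-1-r}\le\frac{\ell_t^{-r}}r,\qquad r>0.\tag{2.5}$$

The imaginary part of $z+(1-t)Sm$ is $u-tSv\ge\ell_tu$. The Ward identity therefore yields

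$$G_t\operatorname{diag}(u)G_t^*\le\frac{\operatorname{Im}G_t}{\ell_t},\qquad G_t^*\operatorname{diag}(u)G_t\le\frac{\operatorname{Im}G_t}{\ell_t},\qquad\|G_t\|\lesssim\frac1{\rho\ell_t}.\tag{2.6}$$

Let $\mathcal X$ consist of the standard basis and two given deterministic unit vectors. Call $t$ **good** if $|(G_t-M)_{xy}|\le N^{-\delta}\rho$ for all $x,y\in\mathcal X$. At a good time, (2.2) and (2.6) give, for $x,y\in\mathcal X$,

$$|(G_t)_{xy}|\lesssim1,\qquad\|G_tx\|^2+\|G_t^*x\|^2\lesssim\frac1{\ell_t},\qquad\operatorname{Im}(G_t)_{ii}\le(1+CN^{-\delta})v_i.\tag{2.7}$$

With $g_t$ the diagonal of $G_t$, our control parameter is

$$\theta_t=\max_k\frac{|(S(g_t-m))_k|}{u_k}.$$

The next lemma is the only concentration estimate in the proof of the local law.

**Lemma 2.3 (Bound on perturbation).** *Let $B$ be a deterministic matrix of trace norm at most $1$, and let $r\in\{\frac12,1\}$ and $\beta\ge N^{-2}$ be deterministic. Let $t_*$ be a stopping time such that every $t<t_*$ is good and $A_t=G_tBG_t$ satisfies*

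$$\max_{i,j}|(A_t)_{ij}|+\sqrt{\ell_t}\,\|A_t\|_2\lesssim\beta\ell_t^{-r},\qquad t<t_*.\tag{2.8}$$

*Then w.o.p., for all $t\le t_*$,*

$$|\operatorname{Tr}B(G_t-M)|\le\frac1T\sum_{s<t}\theta_s\sum_ju_j|(A_s)_{jj}|+CN^{2\delta-1/2}\beta\ell_t^{-r}.\tag{2.9}$$

*Proof.* *Expansion.* Consider one step and drop the index $t$. The resolvent identity gives

$$\widetilde G:=(G^{-1}+J)^{-1}=G+GYG,\qquad Y:=-J+J\widetilde GJ,$$

and $G_{t+1/T}=\widetilde G-T^{-1}\widetilde G\Sigma G_{t+1/T}$. All these resolvents have norm at most $1/\eta\le N$. So replacing $\widetilde G\Sigma G_{t+1/T}$ by $G\Sigma G$ costs $O(N^3(\|J\|+1/T))$, which has expectation $O(N^4T^{-1/2})$. We sum over the steps and apply Markov's inequality. W.o.p., for all $t$,

$$\operatorname{Tr}B(G_t-M)=\sum_{s<t}\operatorname{Tr}A_s\big(Y_s-\Sigma/T\big)+O(N^{-10}).\tag{2.10}$$

*Drift.* Consider a time before $t_*$. Since $J$ lives on one pair of positions,

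$$(J\widetilde GJ)_{ii}=\sum_j|J_{ij}|^2\widetilde G_{jj},\qquad(J\widetilde GJ)_{ij}=J_{ij}^2\,\widetilde G_{ji}\quad(i\ne j).$$

From $\widetilde G=G-GJ\widetilde G$ and (2.7), the entries of $\widetilde G$ are bounded, and $\widetilde G=G-GJG+O(b^2)$ entrywise. Thus, whenever $J_{ij}\ne0$,

$$|\widetilde G_{jj}-G_{jj}|\lesssim b\,(|G_{ij}|+|G_{ji}|+b),\qquad|\widetilde G_{ji}|\lesssim|G_{ji}|+b.$$

By (2.3), it follows that

$$T\,\mathbb E_tY-\Sigma=\operatorname{diag}\big(S(g-m)\big)+R,\tag{2.11}$$

where $|R_{ij}|\lesssim N^{-1}(|G_{ji}|+b)$ for $i\ne j$. On the diagonal, Cauchy–Schwarz and (2.7) give

$$|R_{ii}|\lesssim\frac bN\sum_j(|G_{ij}|+|G_{ji}|+b)\lesssim\frac{b^2}{\sqrt\ell}.$$

Since $\|G\|_2^2\lesssim N/\ell$, we obtain $\|R\|_2\lesssim N^{2\delta}/\sqrt{N\ell}$, and hence

$$|\operatorname{Tr}AR|\le\|A\|_2\|R\|_2\lesssim N^{2\delta-1/2}\beta\ell^{-1-r}.$$

In view of (2.5), the two terms of (2.11) contribute at most the two terms of (2.9).

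*Fluctuation.* We have

$$|\operatorname{Tr}AY|\lesssim\sum_{i,j}|J_{ij}|\,(|A_{ji}|+b|A_{ii}|),$$

with at most two nonzero summands. So (2.3) and (2.8) imply

$$|\operatorname{Tr}AY|\lesssim b\beta\ell^{-r},\qquad T\,\mathbb E_t|\operatorname{Tr}AY|^2\lesssim b^2\|A\|_2^2\lesssim b^2\beta^2\ell^{-1-2r}.$$

Fix $t$ and consider the martingale sum $\sum_{s<t\wedge t_*}\operatorname{Tr}A_s(Y_s-\mathbb E_sY_s)$. By (2.5), Freedman's inequality applies to its real and imaginary parts with $K=Cb\beta\ell_t^{-r}$. The sum is therefore $O(N^\delta b\beta\ell_t^{-r})$ outside an event of probability $4e^{-N^\delta/4}$. Since $\log T\lesssim(\log N)^2$, a union bound over $t$ completes the proof. ∎

## 3 Local law at regular spectral parameters

We first bound averages up to a stopping time. The parameter $\chi$ equals $1$ in this section and will be smaller in Section 4.

**Lemma 3.1 (Averaged bound).** *Let $\chi\in[N^{-1/2},1]$ be deterministic. Let $t_*$ be a stopping time such that every $t<t_*$ is good and satisfies*

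$$\|\operatorname{Im}G_t\|_2^2\lesssim\chi^2N/\ell_t.\tag{3.1}$$

*Then for deterministic $W$ with $\|W\|\le1$, w.o.p., for all $t\le t_*$,*

$$\rho\,\theta_t+|\langle W(G_t-M)\rangle|\lesssim\frac{\chi N^{4\delta}}{N\rho\ell_t}.\tag{3.2}$$

*Proof.* Take $B=W/N$ and $t<t_*$. By (2.7), $|A_{ij}|\lesssim1/(N\ell)$. Hölder's inequality for Schatten norms, (2.6) and (3.1) give

$$\|A\|_2\le\frac{\|GG^*\|_2}N\lesssim\frac{\|\operatorname{Im}G\|_2}{N\rho\ell}\lesssim\frac{\chi}{\sqrt N\rho\,\ell^{3/2}}.$$

So Lemma 2.3 applies with $r=1$ and $\beta=\chi/(\sqrt N\rho)$.

We use it first for the $N$ matrices $B=\operatorname{diag}(s_{k1},\dots,s_{kN})$, which have this form by (A). For these, Cauchy–Schwarz, (2.6), (2.7) and $Sv\le au$ give the key estimate

$$\sum_ju_j|A_{jj}|\le\sum_is_{ki}\sum_ju_j|G_{ij}G_{ji}|\le\frac1\ell\sum_is_{ki}\operatorname{Im}G_{ii}\le(1+CN^{-\delta})\frac{a\,u_k}\ell.$$

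Divide (2.9) by $u_k$ and maximize over $k$. With $\Theta=\chi N^{3\delta}/(N\rho^2)$, we get

$$\theta_t\le(1+CN^{-\delta})\frac aT\sum_{s<t}\frac{\theta_s}{\ell_s}+CN^{-\delta}\frac\Theta{\ell_t},\qquad t\le t_*.$$

If $\theta_s\le\Theta\ell_s^{-1-\delta}$ for all $s<t$, then (2.5) yields

$$\theta_t\le\Big(\frac{1+CN^{-\delta}}{1+\delta}+CN^{-\delta}\Big)\Theta\ell_t^{-1-\delta}\le\Theta\ell_t^{-1-\delta}.$$

By induction this holds for all $t\le t_*$. As $\ell_t^{-\delta}\le N^\delta$, the bound on $\theta_t$ follows.

For general $W$, insert this bound and $\sum_ju_j|A_{jj}|\lesssim\rho/\ell$ into (2.9), and use (2.5). ∎

**Proposition 3.2 (Local law along the martingale).** *Let $z$ be regular and satisfy (2.4). Then w.o.p. all times are good, and for all $t$ and $x,y\in\mathcal X$,*

$$|(G_t-M)_{xy}|\lesssim\frac{N^{2\delta}}{\sqrt{N\ell_t}},\qquad|\langle W(G_t-M)\rangle|\lesssim\frac{N^{4\delta}}{N\rho\ell_t}.\tag{3.3}$$

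*Proof.* Let $t_*$ be the first time that is not good, or $1$ if there is none. For $t<t_*$,

$$\|\operatorname{Im}G_t\|_2^2\le\|G_t\|\operatorname{Tr}\operatorname{Im}G_t\lesssim N/\ell_t,$$

so (3.2) holds with $\chi=1$.

Now take $B=yx^*$, so that $A_{ij}=G_{iy}G_{xj}$. By (2.7), condition (2.8) holds with $\beta=1$ and $r=1/2$, and $\sum_ju_j|A_{jj}|\lesssim\rho/\ell$. Lemma 2.3, (3.2) and (2.5) show that w.o.p., for all $t\le t_*$ and $x,y\in\mathcal X$,

$$|(G_t-M)_{xy}|\lesssim\frac{N^{4\delta}}{N\rho\ell_t}+\frac{N^{2\delta}}{\sqrt{N\ell_t}}\lesssim\frac{N^{2\delta}}{\sqrt{N\ell_t}}\lesssim N^{-2\delta}\rho.$$

The last two steps use $N\rho^2\ell_t\gtrsim N^{8\delta}$. Thus $t_*$ is itself good, which means that $t_*=1$ and all times are good. ∎

We remove condition (2.4) by a standard monotonicity argument; cf. [5].

**Proposition 3.3 (Local law at regular points).** *The bounds (1.2) hold uniformly for regular $z$.*

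*Proof.* Since $\delta$ is arbitrary, it suffices to prove them w.o.p. up to a factor $CN^{8\delta}$. Under (2.4), use (3.3) at $t=1$, together with $\ell_1\sim\eta/\rho$ and $\|G_1-G\|\le N^{-8}$.

Suppose (2.4) fails. By (1.4) and $\rho(\tau+\mathrm i)\gtrsim1$, there is $z_*=\tau+\mathrm i\eta_*$ with $\eta<\eta_*\le1$ and $N\eta_*\rho(z_*)=N^{8\delta}$. This point is regular. By Proposition 3.2, w.o.p. both errors in (1.2) at $z_*$ are $O(N^{8\delta}/(N\eta_*))$, and so is $\operatorname{Im}G_{xx}(z_*)$ for all $x\in\mathcal X$. At $\tau+\mathrm is$ with $s\le\eta_*$, (1.4) then gives

$$\|Gx\|^2=\|G^*x\|^2=\frac{\operatorname{Im}G_{xx}}s\lesssim\frac{N^{8\delta}}{Ns^2},\qquad|\partial_zm_i|\le\frac{v_i}s\lesssim\frac{N^{8\delta}}{Ns^2}.$$

The same bound follows for $|\partial_zG_{xy}|\le\|G^*x\|\|Gy\|$ and for $|\partial_z\langle WG\rangle|\le\|G\|_2^2/N$. Integrating over $s\in[\eta,\eta_*]$ shows that both errors at $z$ are $O(N^{8\delta}/(N\eta))$. ∎

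## 4 Local law away from the support

### 4.1 Absence of eigenvalues

Outside the support, $\rho(\tau+\mathrm i\eta)$ is almost linear in $\eta$. Comparing two heights will therefore give (3.1) with a small $\chi$. The improved averaged bound is then precise enough to detect a single eigenvalue.

**Lemma 4.1 (No eigenvalues).** *Let $|\tau|\le6$ and $d=d(\tau)>0$. Suppose that all points of $\mathbb D$ above $\tau$ are regular and that $Nd\,\rho(\tau+\mathrm id)\ge N^{64\delta}$. Then w.o.p. $H$ has no eigenvalue within $1/N$ of $\tau$.*

*Proof.* Let $\omega=N^{8\delta}$ and $\alpha=\int(x-\tau)^{-2}\rho(\mathrm dx)$. For $s>0$,

$$\frac\alpha{1+s^2/d^2}\le\frac{\pi\rho(\tau+\mathrm is)}s\le\alpha.\tag{4.1}$$

In particular $N\alpha d^2\ge\omega^8$. Choose

$$\eta=\frac{\omega}{\sqrt{N\alpha}},\qquad\eta'=\omega\eta\le\frac{d}{\omega^{2}}.$$

Unprimed quantities refer to $\tau+\mathrm i\eta$ and primed ones to $\tau+\mathrm i\eta'$. By (4.1), $N\eta\rho\sim\omega^2$ and $\rho'\sim\omega\rho$. Since $\ell_t=1-t+t\ell_1$, also $\ell_t'\sim\ell_t$. Proposition 3.2 applies at both points, with the same martingale $H_t$.

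The map $z\mapsto G_t(z)$ is analytic on $\mathbb H$ and has positive imaginary part. Hence, by (1.4),

$$P_t:=\operatorname{Im}G_t-\omega^{-1}\operatorname{Im}G_t'\ge0.$$

From (4.1) we get $\pi N(\rho-\rho'/\omega)\le N\eta\alpha\,\omega^{-4}=\omega^{-2}/\eta$. Using (3.3) for $G_t'$, we find that w.o.p., for all $t$,

$$\operatorname{Tr}P_t\lesssim N|\langle G_t-M\rangle|+N^{-12\delta}/\eta.\tag{4.2}$$

By (3.3) for $G_t$, this is $\lesssim N^{4\delta}/\eta\sim N^{1-12\delta}\rho$. Together with (2.6) and (2.7), it follows that

$$\|\operatorname{Im}G_t\|_2^2\le\|G_t\|\operatorname{Tr}P_t+\omega^{-1}\|G_t'\|\operatorname{Tr}\operatorname{Im}G_t\le CN^{1-12\delta}/\ell_t.$$

Let $t_*$ be the first time that is not good or violates this last bound, or $1$ if there is none. We have just shown that $t_*=1$ w.o.p. Lemma 3.1 with $\chi=N^{-6\delta}$ now gives $N|\langle G_1-M\rangle|\lesssim N^{-2\delta}/\eta$. Returning to (4.2),

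$$\|\operatorname{Im}G_1\|\le\operatorname{Tr}P_1+\frac1{\omega\eta'}\lesssim\frac{N^{-2\delta}}\eta.$$

An eigenvalue of $H_1$ within $\eta$ of $\tau$ would make this norm at least $1/(2\eta)$. Since $\eta\gtrsim\omega^2/N$ and $\|H-H_1\|\le N^{-10}$, the claim follows. ∎

### 4.2 Large spectral parameters

The Stieltjes representation extends $M$ analytically to $\mathbb C\setminus\operatorname{supp}\rho$, with $M(\bar z)=M(z)^*$. Proposition 3.3 thus also applies at the conjugates of regular points. To cancel the factor $1/\eta$ in (1.2), we use the identity

$$|(\zeta-\tau)^2-r^2|=2r\,|\operatorname{Im}\zeta|\qquad\text{for }\tau\in\mathbb R,\ |\zeta-\tau|=r.\tag{4.3}$$

**Corollary 4.2 (Far from the support).** *W.o.p. $\|H\|\le3$. Moreover,*

$$\sup_{|z|\ge5}|z|^2|(G-M)_{xy}|\prec N^{-1/2},\qquad\sup_{|z|\ge5}|z|^2|\langle W(G-M)\rangle|\prec N^{-1}.$$

*Proof.* The matrices $2^{-k}H$, $0\le k\le N$, satisfy (A) and (D) with the same constants. For each of them, Lemma 4.1 applies whenever $3\le|\tau|\le6$, because such $\tau$ are at distance at least $1$ from $[-2,2]$. So w.o.p. $H$ has no eigenvalue with modulus in $[3,6\cdot2^N]$. Since $\|H\|\le N$ w.o.p. by (D), the first claim follows.

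On this event, $(\zeta^2-16)(G(\zeta)-M(\zeta))$ is analytic for $|\zeta|>3$. It is bounded at infinity, as both $G$ and $M$ equal $-1/\zeta+O(|\zeta|^{-2})$. On $|\zeta|=4$, Proposition 3.3 and (4.3) show that its $xy$ entry is $\prec N^{-1/2}$ and its normalized trace against $W$ is $\prec N^{-1}$. Apply the maximum principle outside this circle. ∎

### 4.3 Proof of Theorem 1.2

The following inequality is all we need to know about the shape of $\rho$.

**Lemma 4.3 (Square root bound).** *Under (B) and (C), $\rho(z)\gtrsim\eta/\sqrt{d(z)}$ on $\mathbb D$.*

*Proof.* Let $\psi(z)=\eta/\langle v\rangle$, and let primes denote values at a second point $z'\in\mathbb D$. By (2.1) and the symmetry of $S$,

$$\eta\langle v'\rangle-\eta'\langle v\rangle=\langle uv'-u'v\rangle=\big\langle vv'(|m|^{-2}-|m'|^{-2})\big\rangle.$$

Divide by $\langle v\rangle\langle v'\rangle$. Lemma 2.1 and (2.2) give $|\psi-\psi'|\lesssim\|m-m'\|_\infty$. Since $|\partial_zm_i|\le v_i/\eta\lesssim1/\psi$, we conclude that $|\nabla\psi^2|\lesssim1$ on $\mathbb D$.

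By (C), $\rho$ has a bounded density, equal to $\lim_{\eta\downarrow0}\rho(x+\mathrm i\eta)$ almost everywhere. The points $x$ at which this limit is positive are therefore dense in $\operatorname{supp}\rho$. At each of them $\psi(x+\mathrm i\eta)\to0$. Hence $\psi(z)^2\lesssim d(z)$. ∎

*Proof of Theorem 1.2.* For $|z|\ge5$ we have $\rho(z)/\eta\sim|z|^{-2}$ and $\eta\le d(z)\lesssim|z|$. So (1.2) and (1.3) follow there from Corollary 4.2. For $|z|\le5$, the bounds (1.2) follow from Lemma 2.1 and Proposition 3.3.

Let $|\tau|\le3$ and $d=d(\tau)\ge N^{-2/3+\varepsilon}$. Lemma 4.3 gives

$$Nd\,\rho(\tau+\mathrm id)\gtrsim Nd^{3/2}\ge N^{3\varepsilon/2}.$$

Apply Lemma 4.1, with $64\delta\le\varepsilon$, on a $1/N$-net of such $\tau$. Together with $\|H\|\le3$, this proves the claim about the eigenvalues.

It remains to prove (1.3) for $|z|\le5$. Put $r=d(z)/2$. If $\eta\ge r$, use (1.2). Otherwise the disc $|\zeta-\tau|\le r$ contains $z$, and its distance from $\operatorname{supp}\rho$ is at least $(\sqrt3-1)r$. By the previous paragraph with $\varepsilon/2$, w.o.p. its distance from the spectrum is at least $r/2$. The function

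$$\big((\zeta-\tau)^2-r^2\big)\,\big\langle W(G(\zeta)-M(\zeta))\big\rangle$$

is then analytic on the disc. By (1.2) and (4.3), it is $\prec r/N$ on the boundary. The maximum principle gives $(\eta^2+r^2)\,|\langle W(G(z)-M(z))\rangle|\prec r/N$, which implies (1.3). ∎

## 5 Universality

We now work under the hypotheses of Theorem 1.4, with $\tau$ and $i$ fixed. Constants may depend on $\varepsilon$, $q$ and $F$. Assumption (C) is not available, so we first check regularity near $\tau$.

### 5.1 The QVE in the bulk

Bulk stability is known from [3]. We include a short proof of the version we need.

**Lemma 5.1 (Continuity in the bulk).** *There is $r\sim1$ with the following property. Let $S'$ be symmetric with $q/(2N)\le s'_{jl}\le1/N$, and let $z\in\mathbb H$ satisfy*

$$\vartheta:=|z-\tau|+N\max_{j,l}|s'_{jl}-s_{jl}|\le2r.$$

*Then the solution for $S'$ satisfies $|m'_j(z)|\sim v'_j(z)\sim1$ and $|\rho'(z)-\rho(\tau)|\lesssim\vartheta$.*

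*Proof.* Consider any $S'$ with these entry bounds and any $z\in\mathbb D$ with $\rho'(z)\ge\varepsilon/2$, and drop the primes. Then $1/|m_j|\ge u_j\gtrsim1$. By (1.1) and (2.1), $|m_j|\sim u_j\sim v_j\sim1$.

We claim that $(1-M^2S)^{-1}$ is bounded on $\ell^\infty$. Conjugation by $\operatorname{diag}(v)$ turns $M^2S$ into $\operatorname{diag}(w)Q$, where $w_j=m_j^2/|m_j|^2$ and $Q_{jl}=s_{jl}v_l/u_j\sim1/N$. The row sums of $Q$ are at most $1$.

Suppose $x=wQx+y$ and $\|x\|_\infty=|x_j|=1$. After multiplying by a phase, $(Qx)_j$ is real and at least $1-\|y\|_\infty$. Hence

$$\langle|1-x|^2\rangle\lesssim\sum_lQ_{jl}(1-\operatorname{Re}x_l)\le\|y\|_\infty.$$

Now consider the identity

$$\mathbf 1-wQ\mathbf 1=(\mathbf 1-x)+y+wQ(x-\mathbf 1).$$

Every component on the left has modulus $\gtrsim1$, since $\arg m_l$ stays away from $0$ and $\pi$. The average modulus on the right is $\lesssim\|y\|_\infty^{1/2}+\|y\|_\infty$. So $\|y\|_\infty\gtrsim1$, which proves the claim.

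Differentiating (1.1) gives $(1-M^2S)\,\mathrm dm=M^2(\mathrm dz+(\mathrm dS)m)$. By the implicit function theorem and uniqueness, $m$ has a bounded derivative in $(z,S)$ as long as $\rho\ge\varepsilon/2$. Start just above $\tau$ with the original $S$, and continue along a line segment. For small $r$, the value of $\rho$ cannot drop to $\varepsilon/2$ on the way. ∎

Consequently, if $N\max|s'_{jl}-s_{jl}|\le r/2$, then all $z\in\mathbb D$ with $|\operatorname{Re}z-\tau|\le r$ are regular for $S'$. Also, on $[\tau-r,\tau+r]$ the measure $\rho$ has a density $\rho(x)=\rho(\tau)+O(|x-\tau|)\sim1$. In particular $\min\{i,N-i\}\gtrsim N$.

### 5.2 Proof of Theorem 1.4

Put $t=N^{-3/4}$. We quote a special case of [17, Theorem 2.5 and Lemma 3.2], combined with the independence of the Gaussian gap statistics of the bulk label [11, Theorem 2.2]. As noted in [17], its results hold in both symmetry classes.

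**Theorem 5.2 (Dyson Brownian motion [17, 11]).** *Let $V$ be deterministic, in the symmetry class of $U$, with $\|V\|\le3$. Suppose $m_V(z)=\langle(V-z)^{-1}\rangle$ satisfies $\operatorname{Im}m_V\sim1$ for $|\operatorname{Re}z-\tau|\le N^{-1/10}$ and $N^{-9/10}\le\operatorname{Im}z\le10$. Let $\rho_{\rm fc}$ be the free convolution density, whose Stieltjes transform solves $m_{\rm fc}(z)=m_V(z+tm_{\rm fc}(z))$, and let $\gamma_i$ be its $i/N$-quantile. If $\min\{i,N-i\}\gtrsim N$ and $|\gamma_i-\tau|<N^{-1/10}/2$, then $\rho_{\rm fc}(\gamma_i)\sim1$ and*

$$\big|\mathbb EF_i(V+\sqrt t\,U,\rho_{\rm fc}(\gamma_i))-\mathbb EF_{\lceil N/2\rceil}(U,1/\pi)\big|\lesssim N^{-c}.$$

Since $F$ is smooth and compactly supported, changing $\varrho\sim1$ by $O(N^{-c})$ changes $F_i(X,\varrho)$ by $O(N^{-c})$.

**Step 1: Location of the eigenvalues.** Consider any Wigner-type matrix with variance matrix $S$ that satisfies (D). Let $\nu$ be its empirical eigenvalue measure minus $\rho$. For $|E-\tau|\le r$, Proposition 3.3 and Corollary 4.2 give

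$$\Big|\int\arctan(N(x-E))\,\nu(\mathrm dx)\Big|=\Big|\int_{1/N}^\infty\operatorname{Re}\langle G-M\rangle(E+\mathrm is)\,\mathrm ds\Big|\prec\frac1N.$$

The arctangent is within $N^{-1/2}$ of $\pm\pi/2$ when $\pm(x-E)\ge N^{-1/2}$. Take $E=\tau\pm CN^{-1/2}$ with $C$ large, and use that $\rho\sim1$ near $\tau$. We obtain, w.o.p.,

$$|\lambda_j-\tau|\lesssim N^{-1/2},\qquad i\le j\le i+k.\tag{5.1}$$

In particular, we may replace $\rho(\lambda_i)$ by $\rho(\tau)$ in the theorem.

**Step 2: A matrix with a Gaussian component.** Let $\Gamma_{jl}$ be the covariance of $h_{jl}$ on $\mathbb R$ or $\mathbb R^2$. The covariance of $U_{jl}$ is a scalar $c_{jl}\le2/N$. With $U$ independent of $H$, define

$$V_{jl}=(1-tc_{jl}\Gamma_{jl}^{-1})^{1/2}h_{jl}\quad(j\le l),\qquad H^\sharp=V+\sqrt t\,U.$$

This is well defined by $q$-fullness. The entries of $H^\sharp$ and $H$ have the same first and second moments. Their third and fourth moments differ by $O(tN^{-3/2})$.

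The variances of $V$ differ from $S$ by $O(t/N)$. By Lemma 5.1 and Proposition 3.3, w.o.p.

$$\operatorname{Im}m_V(\zeta)\sim1,\qquad\operatorname{Im}m_V(\zeta)=\pi\rho(\tau)+O\Big(|\zeta-\tau|+t+\frac{N^\delta}{N\operatorname{Im}\zeta}\Big)\tag{5.2}$$

throughout the region in Theorem 5.2. Also $\|V\|\le3$ w.o.p., by Corollary 4.2.

By Weyl's inequality, the eigenvalues of $V$ and $H^\sharp$ differ by at most $\sqrt t\,\|U\|$. Likewise, free convolution with the semicircle law of variance $t$ moves quantiles by at most $2\sqrt t$. So (5.1) for $H^\sharp$ gives $|\gamma_i-\tau|\lesssim\sqrt t$ w.o.p., and Theorem 5.2 applies conditionally on $V$.

Let $\zeta=\gamma_i+tm_{\rm fc}(\gamma_i)$. Then $\operatorname{Im}\zeta\sim t$, and

$$|m_{\rm fc}(\gamma_i)|^2=|m_V(\zeta)|^2\le\frac{\operatorname{Im}m_V(\zeta)}{\operatorname{Im}\zeta}=\frac1t.$$

Thus $|\zeta-\tau|\lesssim\sqrt t$, and (5.2) yields $\rho_{\rm fc}(\gamma_i)=\rho(\tau)+O(N^{-1/5})$. We conclude that

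$$\mathbb EF_i(H^\sharp,\rho(\tau))=\mathbb EF_{\lceil N/2\rceil}(U,1/\pi)+O(N^{-c}).\tag{5.3}$$

**Step 3: Comparison.** We use Lindeberg's replacement method [20, 12]. As in [16], we apply it to smoothed eigenvalues. Let $\eta=N^{-1-\delta}$ and $\phi(x)=1/(1+e^x)$. Define $y_j(X)$ as the unique solution $y$ of

$$\Phi(X,y):=\operatorname{Tr}\phi(X/\eta-y)=j-\tfrac12.$$

Evaluating $\Phi$ at $y=\lambda_j/\eta\pm\log(2N)$ shows that $|\eta y_j-\lambda_j|\le\eta\log(2N)$. Hence

$$\widetilde F(X):=F\big((N\eta\,\rho(\tau)(y_i-y_{i+j}))_{j=1}^k\big)=F_i(X,\rho(\tau))+O(N^{-\delta}\log N).$$

The numbers $\phi_l=\phi(\lambda_l/\eta-y_j)$ have a half-integer sum. Therefore, at $y=y_j$,

$$\partial_y\Phi=\sum_l\phi_l(1-\phi_l)\ge\tfrac12\sum_l\operatorname{dist}(\phi_l,\mathbb Z)\ge\tfrac14.\tag{5.4}$$

Next we bound the derivatives of $\Phi$ in $y$ and in the real and imaginary parts of one entry of $X$. The first derivative in a direction $E_1$ is $\eta^{-1}\operatorname{Tr}E_1\phi'(X/\eta-y)$, where $\partial_y$ corresponds to $E_1=-\eta I$. Apply Cauchy's formula on the lines $\operatorname{Im}\zeta=\pm\eta$. A derivative of order $l\le5$ becomes a finite sum of integrals of

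$$\operatorname{Tr}E_1G(\zeta)\cdots E_lG(\zeta),\qquad G(\zeta)=(X-\zeta)^{-1},$$

against a kernel of size $O(\eta^{-1}e^{-|\operatorname{Re}\zeta/\eta-y|})$. Each direction is either $-\eta I$ or has at most two nonzero entries, of modulus one. The Ward identity gives $\eta^{j-1}|(G^j)_{ab}|\le\max_c|G_{cc}|$ for $j\ge2$. Since $N\eta\le1$, each trace is $O((1+\max_{a,b}|G_{ab}|)^5)$.

Now replace the entries of $H$, one at a time, by those of an independent copy of $H^\sharp$. Every intermediate matrix has variance matrix $S$ and satisfies (D). So w.o.p. it obeys (5.1) and, by Proposition 3.3,

$$\max_{a,b}|G_{ab}(E\pm\mathrm i\eta)|\lesssim N^{2\delta},\qquad|E-\tau|\le r.$$

By Weyl's inequality and the resolvent identity, both bounds persist when one entry is changed by $O(N^{\delta-1/2})$. The part $|\operatorname{Re}\zeta-\tau|>r$ of the integrals is then exponentially small.

Implicit differentiation and (5.4) show that the derivatives of $\widetilde F$ in that entry, up to order five, are w.o.p. $O(N^{C\delta})$, uniformly over such changes. Here $C$ is an absolute constant. These derivatives are always $O(N^C)$, so the exceptional events are negligible.

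Expand $\widetilde F$ to fourth order around the matrix in which the entry is zero. By the moment matching in Step 2, each replacement changes $\mathbb E\widetilde F$ by $O(N^{C\delta}(tN^{-3/2}+N^{-5/2}))$. Summing over the entries gives

$$|\mathbb E\widetilde F(H)-\mathbb E\widetilde F(H^\sharp)|\lesssim N^{C\delta-1/4}.$$

For small $\delta$, this and (5.3) prove Theorem 1.4. ∎

## References

[1] A. Adhikari, J. Huang. Dyson Brownian motion for general β and potential at the edge. *Probab. Theory Related Fields* 178 (2020).

[2] O. Ajanki, L. Erdős, T. Krüger. Universality for general Wigner-type matrices. *Probab. Theory Related Fields* 169 (2017). arXiv:1506.05098.

[3] O. Ajanki, L. Erdős, T. Krüger. Quadratic vector equations on complex upper half-plane. *Mem. Amer. Math. Soc.* 261 (2019).

[4] R. Bass. Skorokhod imbedding via stochastic integrals. *Séminaire de Probabilités XVII* (1983).

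[5] F. Benaych-Georges, A. Knowles. Lectures on the local semicircle law for Wigner matrices. arXiv:1601.04055.

[6] L. Erdős, J. Henheik, V. Riabov. Cusp universality for correlated random matrices. arXiv:2410.06813.

[7] L. Erdős, A. Knowles, H.-T. Yau, J. Yin. The local semicircle law for a general class of random matrices. *Electron. J. Probab.* 18 (2013).

[8] L. Erdős, T. Krüger, D. Schröder. Cusp universality for random matrices I: local law and the complex Hermitian case. *Comm. Math. Phys.* 378 (2020).

[9] L. Erdős, V. Riabov. Eigenstate thermalization hypothesis for Wigner-type matrices. arXiv:2403.10359.

[10] L. Erdős, K. Schnelli. Universality for random matrix flows with time-dependent density. *Ann. Inst. H. Poincaré Probab. Statist.* 53 (2017).

[11] L. Erdős, H.-T. Yau. Gap universality of generalized Wigner and β-ensembles. *J. Eur. Math. Soc.* 17 (2015).

[12] L. Erdős, H.-T. Yau, J. Yin. Bulk universality for generalized Wigner matrices. *Probab. Theory Related Fields* 154 (2012).

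[13] D. Freedman. On tail probabilities for martingales. *Ann. Probab.* 3 (1975).

[14] J. Henheik, A. Knowles. Bernoulli flow for Erdős–Rényi graphs. arXiv:2609.15566.

[15] J. Huang, B. Landon. Rigidity and a mesoscopic central limit theorem for Dyson Brownian motion for general β and potentials. *Probab. Theory Related Fields* 175 (2019).

[16] B. Landon, P. Lopatto, J. Marcinek. Comparison theorem for some extremal eigenvalue statistics. *Ann. Probab.* 48 (2020).

[17] B. Landon, H.-T. Yau. Convergence of local statistics of Dyson Brownian motion. *Comm. Math. Phys.* 355 (2017). arXiv:1504.03605.

[18] L. Pastur. On the spectrum of random matrices. *Theoret. Math. Phys.* 10 (1972).

[19] P. von Soosten, S. Warzel. Random characteristics for Wigner matrices. *Electron. Commun. Probab.* 24 (2019). arXiv:1906.10677.

[20] T. Tao, V. Vu. Random matrices: universality of local eigenvalue statistics. *Acta Math.* 206 (2011).

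[21] E. Wigner. Characteristic vectors of bordered matrices with infinite dimensions. *Ann. of Math.* 62 (1955).
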